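\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\forces}{\Vdash}
\newcommand{\bV}{{\bf V}}
\newcommand{\supp}{{\rm supp}}
\newcommand{\dom}{{\rm dom}}
\newcommand{\rng}{{\rm rng}}
\newcommand{\cf}{{\rm cf}}
\newcommand{\add}{{\rm add}}
\newcommand{\cof}{{\rm cof}}
\newcommand{\cov}{{\rm cov}}
\newcommand{\con}{{\mathfrak c}}
\newcommand{\baire}{{}^{\omega}\omega}
\newcommand{\lh}{\ell g\/}
\newcommand{\rest}{{\restriction}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\mbR}{{\mathbb R}}
\newcommand{\sqR}{{}^{\omega}\mbR}
\newcommand{\Da}{(\circledast^{\rm Da})}
\newcommand{\Dabs}{(\circledast^{\rm Da}_{\rm abs})}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}{Claim}[theorem]
\newtheorem{proposition}[theorem]{Proposition}

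\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{conclusion}[theorem]{Conclusion}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Another slice of the Yellow Cake}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Davies' property $\Da$ says that each function
$f:\mbR\times\mbR\longrightarrow\mbR$ can be written as
\[f(x,y)=\sum_{n<\omega}g^0_n(x)g^1_n(y).\]
Ros{\l}anowski and Shelah proved it consistent with
${\mathfrak b}=\aleph_1<\con$. We prove it consistent with
$\cof(\cN)={\mathfrak a}=\aleph_1<\con$, and also with
$\add(\cN)=\cof(\cN)=\lambda$ and $\con=\kappa$ for arbitrary regular
uncountable $\lambda\leq\kappa$. We characterize the cardinals $\kappa$ for
which a ccc forcing of size $\kappa$ can force $\Da+\con=\kappa$, and we
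deduce that $\Da$ is consistent with $2^{<\con}>\con$.
\end{abstract}

\maketitle

\section{Introduction}
Our subject is the following statement.
\begin{enumerate}
\item[$\Da$] To each $f:\mbR\times\mbR\longrightarrow\mbR$ one can assign
functions $g^0_n,g^1_n:\mbR\longrightarrow\mbR$, $n<\omega$, so that
\[f(x,y)=\sum_{n<\omega}g^0_n(x)g^1_n(y)\qquad\mbox{for all }x,y\in\mbR.\]
\end{enumerate}
We write $\Dabs$ if all the series are required to converge absolutely.
Davies \cite{Da74} derived $\Da$ from CH. Without CH the following is known.

\begin{theorem}
\label{known}
\begin{enumerate}
\item (Shelah \cite{Sh97})\quad $\Da$ follows from
${\bf MA}(\sigma\mbox{--centered})$, and it fails after adding $\aleph_2$
Cohen reals.
\item (Ros{\l}anowski and Shelah \cite{RoSh01})\quad If
$\kappa=\kappa^{<\kappa}>\aleph_0$, then some ccc forcing of size $\kappa$
forces $\Da$, $\con=\kappa$ and the existence of a spread family of size
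$\kappa$ (see \ref{notation}(3)), hence ${\mathfrak b}=\aleph_1$.
\item (Ros{\l}anowski and Shelah \cite{RoSh01})\quad Suppose that $\mu<\con$
is regular, $\sqR=\bigcup_{\xi<\mu}A_\xi$, and for all $\xi,\zeta<\mu$ some
real is not of the form $\sum_n a_nb_n$ with $\bar a\in A_\xi$,
$\bar b\in A_\zeta$. Then $\Da$ fails.
\end{enumerate}
\end{theorem}

All these models of $\Da$ satisfy $\cov(\cM)=\con$, that is, Martin's Axiom
for countable forcing notions. This is inherent in the method. A finite
support iteration of non-trivial ccc forcings whose length has uncountable
cofinality $\mu$ forces $\cov(\cM)\geq\mu$, and by \ref{known}(3) it can give
$\Da$ only if $\mu=\con$. So one could still expect $\Da$ to imply
$\cov(\cM)=\con$, or at least ${\mathfrak d}=\con$. We show that, on the
contrary, all ten cardinals of Cicho\'n's diagram may equal $\aleph_1$ while
$\Da$ holds and $\con$ is as large as we wish. We also replace the assumption
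$\kappa^{<\kappa}=\kappa$ by a necessary and sufficient one.

A function $U:\kappa\times\kappa\longrightarrow\kappa$ is {\em universal\/}
if for each $F:\kappa\times\kappa\longrightarrow\kappa$ there are
$h_0,h_1:\kappa\longrightarrow\kappa$ with
$F(\alpha,\beta)=U(h_0(\alpha),h_1(\beta))$ for all $\alpha,\beta<\kappa$.
This notion goes back to Sierpi\'nski; see Larson, Miller, Stepr\=ans and
Weiss \cite{LMSW14}.

\begin{theorem}
\label{main}
For an uncountable cardinal $\kappa$ the following are equivalent.
\begin{enumerate}
\item[(a)] $\kappa^{\aleph_0}=\kappa$ and there is a universal function on
$\kappa$.
\item[(b)] Some ccc forcing of size at most $\kappa$ forces
$\Da+\con=\kappa$.
\item[(c)] For every regular uncountable $\lambda\leq\kappa$, some Knaster
forcing of size $\kappa$ forces
\[\Dabs\ +\ \con=\kappa\ +\ \add(\cN)=\cof(\cN)=\lambda,\]
and, in case $\lambda=\aleph_1$, also ${\mathfrak a}=\aleph_1$.
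\item[(d)] Some Knaster forcing of size $\kappa$ forces $\Dabs$,
$\con=\kappa$ and the existence of a Luzin set of size $\kappa$ which is a
spread family.
\end{enumerate}
\end{theorem}

Clause (a) follows from $\kappa^{<\kappa}=\kappa$, so \ref{main} contains
\ref{known}(2). It is consistently weaker, and this yields a model of $\Da$
in which $2^{<\con}>\con$. That answers the question of \cite{LMSW14} (\S 5 of
the 2012 arXiv version) whether $2^{<\con}>\con$ is consistent with a
universal, or even a Borel universal, function on the reals. The cardinals
${\mathfrak r}$, ${\mathfrak u}$ and ${\mathfrak i}$ are not covered by our
results; see \ref{problems}.

Here is the idea behind (c). We add reals $z_x$ for $x<\kappa$ and slaloms
$\varphi_\xi$ for $\xi<\lambda$. Any two reals $z_x,z_y$ jointly emit a
sequence of messages, and these describe a real whose name is attached to the
pair $\{x,y\}$ in advance. That real may well escape $\varphi_\xi$. So we only
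ask $\varphi_\xi$ to capture those names which can be decided while finitely
many pairs of high rank are kept silent. A homogeneity argument shows that
every name is of this kind for all large $\xi$.

Several ingredients are borrowed. Coding by finite promises is in the spirit
of \cite{Sh97} and \cite{RoSh01}. The slaloms are added by a variant of
localization forcing with a restricted supply of names, as in Burke and Kada
\cite{BuKa04}. The homogeneous structure is of the Fra\"\i ss\'e--J\'onsson
type. A universal colouring in the ground model is used to anticipate names
also by Po\'or and Shelah \cite{PoSh22}.

Section 2 defines the forcing and proves the key fact, Theorem
\ref{reflect}. In Section 3 we derive (c) and (d) from (a). Each of them
clearly implies (b). In Section 4 we show that (b) implies (a) and draw the
consistency results.
\medskip

\noindent{\bf Notation}\qquad For cardinal characteristics we follow
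\cite{BaJu95} and \cite{Bl10}. Forcing notions are preorders, and $p\leq q$
means that {\em $q$ is stronger than $p$}. ``Countable'' includes ``finite''.

\begin{notation}
\label{notation}
\begin{enumerate}
\item $\cN$ and $\cM$ are the null and the meager ideal, and ${\mathfrak a}$
is the least size of an infinite maximal almost disjoint family on $\omega$.
We write $\lh(s)$ for the length of a sequence $s$.
\item A {\em slalom\/} is a function $\varphi$ on $\omega$ with
$\varphi(n)\in[\omega]^{\leq n}$. It {\em captures\/} $g\in\baire$ if
$g(n)\in\varphi(n)$ for almost all $n$. By Bartoszy\'nski's theorem (see
\cite[\S 5]{Bl10}), $\add(\cN)$ is the least size of a subset of $\baire$ not
captured by a single slalom, and $\cof(\cN)$ is the least number of slaloms
needed to capture all members of $\baire$.
\item (See \cite{RoSh01}.) An uncountable $\cF\subseteq\baire$ is
{\em spread\/} if, given $k^*,n^*<\omega$ and pairwise distinct
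$f_{\alpha,n}\in\cF$ ($\alpha<\omega_1$, $n<n^*$), one can find $k>k^*$ and
$\alpha_0<\alpha_1<\ldots$ such that
$\langle f_{\alpha_i,n}(k):i<\omega\rangle$ is strictly increasing for each
$n<n^*$.
\end{enumerate}
\end{notation}

\section{Robust sets of conditions}
Fix a regular uncountable cardinal $\lambda$. Fix also a symmetric function
$E:\omega\times\omega\longrightarrow\omega$ such that
\begin{itemize}
\item $E(i,j)=0$ whenever $i$ or $j$ is even,
\item for each finite set $u$ and each $d:[u]^2\longrightarrow\omega$ there
is $t:u\longrightarrow\omega$ with $E(t(x),t(y))=d(\{x,y\})$ for all distinct
$x,y\in u$.
\end{itemize}
(Place disjoint copies of all finite edge-coloured complete graphs on the odd
numbers.) We think of the value $0$ as silence and of other values as
messages.

\begin{definition}
\label{pre}
Let $X$ be a set, whose elements we call points. The set $T(X)$ of
{\em preconditions\/} is generated inductively, in $\omega_1$ steps, by the
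following rules. A {\em question\/} (over $X$) is a countable, possibly empty,
set $\sigma\subseteq\omega\times T(X)$. A precondition is a tuple
\[p=\big\langle u^p,m^p,z^p,c^p,w^p,
\langle s^p_\xi,F^p_\xi:\xi\in w^p\rangle\big\rangle\]
in which
\begin{enumerate}
\item[$(\alpha)$] $u^p\subseteq X$ is finite, $m^p<\omega$ and
$z^p:u^p\times m^p\longrightarrow\omega$,
\item[$(\beta)$] $c^p$ is a function from a subset of $[u^p]^2$ to questions
(the pairs in its domain are said to be {\em promised\/}),
\item[$(\gamma)$] $w^p\subseteq\lambda$ is a finite set of
{\em coordinates\/}, each $s^p_\xi$ is a finite initial segment of a slalom,
and $F^p_\xi$ is a set of $\omega$--sequences of questions with
$|F^p_\xi|\leq\lh(s^p_\xi)$.
\end{enumerate}
For a question $\sigma$ let $A(\sigma)=\{a:(\exists k)((k,a)\in\sigma)\}$.
The {\em questions of $p$\/} are the values of $c^p$ and the terms of the
sequences in the sets $F^p_\xi$. The {\em constituents\/} of $p$ are the
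members of the sets $A(\sigma)$, where $\sigma$ is a question of $p$.
\end{definition}

Being a constituent is a well founded relation, and ``induction on $p$''
refers to it. Let $\supp(p)$ be the union of $u^p$ and the supports of the
constituents of $p$. This is a countable subset of $X$. The support of a set
of preconditions is the union of their supports, and
$\supp(\sigma)=\supp(A(\sigma))$. An injection $\pi$ defined on $\supp(p)$
gives a precondition $\pi p$ by renaming the points in $p$ and, recursively, in
its constituents; the coordinates are not moved. Similarly for questions. Note
that $|T(X)|\leq(|X|+\lambda)^{\aleph_0}$.

\begin{definition}
\label{order}
We define $p\leq q$ by induction on $p$. Say that $q$ {\em answers $k$ to
$\sigma$\/} if $a\leq q$ for some $a$ with $(k,a)\in\sigma$. Then $p\leq q$
means that
\begin{enumerate}
\item[(a)] $u^p\subseteq u^q$, $m^p\leq m^q$, $z^p\subseteq z^q$,
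$c^p\subseteq c^q$, $w^p\subseteq w^q$, and $s^p_\xi\subseteq s^q_\xi$,
$F^p_\xi\subseteq F^q_\xi$ for $\xi\in w^p$,
\item[(b)] if $e=\{x,y\}\in\dom(c^p)$, $m^p\leq j<m^q$ and
$k=E(z^q(x,j),z^q(y,j))\neq 0$, then $q$ answers $k$ to $c^p(e)$,
\item[(c)] if $\xi\in w^p$, $\tau\in F^p_\xi$ and
$\lh(s^p_\xi)\leq n<\lh(s^q_\xi)$, then $q$ answers some $k\in s^q_\xi(n)$ to
$\tau(n)$.
\end{enumerate}
\end{definition}

\begin{remark}
\begin{enumerate}
\item The relation $\leq$ is reflexive and invariant under renaming. It is
also transitive, by induction on $p$. Indeed, let $p\leq q\leq r$. By the
inductive hypothesis, each answer of $q$ to a question of $p$ is an answer of
$r$. This gives (b), (c) for $p,r$ when $j<m^q$, respectively
$n<\lh(s^q_\xi)$. For larger $j,n$ they follow from $q\leq r$.
\item If $c^p(e)=\emptyset$, then (b) says that the pair $e$ is silent from
$m^p$ on.
\end{enumerate}
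\end{remark}

\begin{definition}
\label{frame}
\begin{enumerate}
\item A {\em frame\/} is a triple $M=(X,\rho,\ell)$ which assigns to each
$e\in[X]^2$ a {\em rank\/} $\rho(e)<\lambda$ and a {\em label\/} $\ell(e)$,
the latter being a question over $X$. An {\em embedding\/} of frames is an
injection $\pi$ with $\rho(\pi e)=\rho(e)$ and $\ell(\pi e)=\pi\ell(e)$ for
all pairs $e$. If the inclusion map is an embedding, we speak of a
{\em subframe}.
\item For $\eta\leq\lambda$, a set $Y\subseteq X$ is {\em $\eta$--closed\/} if
$\supp(\ell(e))\subseteq Y$ for all $e\in[Y]^2$ of rank $<\eta$.
{\em Closed\/} means $\lambda$--closed. A closed set $Y$ carries a subframe
$M\rest Y$, and each countable set is contained in a countable closed one.
\item $M$ is {\em rich\/} if for each countable closed $Y\subseteq X$, each
countable frame having $M\rest Y$ as a subframe embeds into $M$ by a map which
is the identity on $Y$.
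\end{enumerate}
\end{definition}

For the rest of this section $M=(X,\rho,\ell)$ is a frame.

\begin{definition}
\label{forcing}
By induction on $\eta\leq\lambda$ we define $\ell_\eta$, $\bP^*_\eta$,
$\bP_\eta$ and $\eta$--robust sets.
\begin{enumerate}
\item $\ell_\eta(e)=\ell(e)$ if $\rho(e)<\eta$ and
$A(\ell(e))\subseteq\bP_{\rho(e)}$. Otherwise $\ell_\eta(e)=\emptyset$.
\item $\bP^*_\eta$ consists of all $p\in T(X)$ such that
$c^p\subseteq\ell_\eta$, $w^p\subseteq\eta$, and $A(\tau(n))$ is
$\xi$--robust whenever $\xi\in w^p$, $\tau\in F^p_\xi$ and $n<\omega$.
\item $\bP_\eta$ consists of all $p\in\bP^*_\eta$ whose promised pairs have
rank $<\eta$.
\item A set is {\em $\eta$--robust\/} if it is a countable subset of
$\bP_\eta$ and it is predense in $(\bP^*_\eta,\leq)$.
\end{enumerate}
The forcing notion of $M$ is $\bP=\bP_\lambda=\bP^*_\lambda$.
\end{definition}

If $\xi\leq\eta$, then $\ell_\xi$ and $\ell_\eta$ agree on the pairs of rank
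$<\xi$. Hence $\bP_\xi\subseteq\bP_\eta$ and
$\bP=\bigcup_{\eta<\lambda}\bP_\eta$. (We do not claim that these inclusions
are complete embeddings.) All constituents of members of $\bP^*_\eta$ belong
to $\bP_\eta$.

Write $q\equiv_\xi r$ if the preconditions $q,r$ have the same $u,m,z$, the
same coordinates $\zeta<\xi$ with the same $s_\zeta,F_\zeta$, and $c^q,c^r$
have the same restriction to the pairs of rank $<\xi$. For $p\in\bP^*_\eta$ and
$\xi\leq\eta$, let $p\rest\xi$ be obtained from $p$ by deleting the coordinates
$\geq\xi$ and replacing $c^p$ by $\ell_\xi\rest\dom(c^p)$. Then
$p\rest\xi\in\bP^*_\xi$ and $p\rest\xi\equiv_\xi p$. Note that the promised
pairs of rank $\geq\xi$ are kept in $p\rest\xi$, where they are required to be
silent.

\begin{proposition}
\label{persist}
Let $\xi\leq\eta\leq\lambda$.
\begin{enumerate}
\item If $q\equiv_\xi r$ and $b\in\bP_\xi$, then $b\leq q$ if and only if
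$b\leq r$. So $q$ and $r$ give the same answers to each $\sigma$ with
$A(\sigma)\subseteq\bP_\xi$.
\item If $A$ is $\xi$--robust and $p\in\bP^*_\eta$, then there is
$q\in\bP^*_\eta$ which is above $p$ and above a member of $A$, and which has
the same coordinates $\zeta\geq\xi$ as $p$, with the same $s_\zeta,F_\zeta$.
In particular, $A$ is $\eta$--robust.
\end{enumerate}
\end{proposition}

\begin{proof}
(1)\quad Use induction on $b$. The statement $b\leq q$ depends only on data
shared by $q$ and $r$ and on the statements $a\leq q$ for constituents $a$ of
$b$. These constituents are in $\bP_\xi$.

(2)\quad Take $a\in A$ and $r\in\bP^*_\xi$ above both $a$ and $p\rest\xi$. To
obtain $q$ from $r$, append the coordinates $\zeta\geq\xi$ of $p$ with their
$s^p_\zeta,F^p_\zeta$, and replace $c^r$ by $\ell_\eta\rest\dom(c^r)$. Then
$q\in\bP^*_\eta$ and $q\equiv_\xi r$, so $a\leq q$ by (1).

We check that $p\leq q$. Clause \ref{order}(a) is clear. For pairs of rank
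$<\xi$ and coordinates $<\xi$, clauses (b) and (c) follow from
$p\rest\xi\leq r$ and (1). If $e\in\dom(c^p)$ has rank $\geq\xi$, then
$\ell_\xi(e)=\emptyset$, so $e$ is silent on $[m^p,m^r)$ and (b) holds for it.
At coordinates $\geq\xi$ clause (c) is vacuous.
\end{proof}

The following changes turn $p\in\bP$ into a stronger condition, directly by
\ref{order}. We call them {\em trivial extensions\/}:
\begin{itemize}
\item adding a point $x$ to $u^p$, with arbitrary values $z(x,j)$ for $j<m^p$,
\item increasing $m^p$ and using only even numbers as the new values of $z$,
\item promising a further pair $e\in[u^p]^2$, with $c(e)=\ell_\lambda(e)$,
\item adding a coordinate $\xi$ with $s_\xi=F_\xi=\emptyset$,
\item if $|F^p_\xi|<\lh(s^p_\xi)$, adding to $F^p_\xi$ a sequence $\tau$ for
which all the sets $A(\tau(n))$ are $\xi$--robust.
\end{itemize}

\begin{proposition}
\label{dense}
\begin{enumerate}
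\item If $p\in\bP$ and $\xi\in w^p$, then there is $q\geq p$ in $\bP$ with
$\lh(s^q_\xi)=\lh(s^p_\xi)+1$, $F^q_\xi=F^p_\xi$ and no change at coordinates
above $\xi$.
\item If $p\in\bP$, $e=\{x,y\}\in\dom(c^p)$ and $p$ answers $k$ to $c^p(e)$,
then there is $q\geq p$ in $\bP$ with $m^q=m^p+1$ and
$E(z^q(x,m^p),z^q(y,m^p))=k$.
\item $\bP$ has the Knaster property.
\end{enumerate}
\end{proposition}

\begin{proof}
(1)\quad Let $n=\lh(s^p_\xi)$. Finitely many applications of \ref{persist}(2)
give $p'\geq p$, unchanged at coordinates $\geq\xi$, which answers some
$k_\tau$ to $\tau(n)$ for each $\tau\in F^p_\xi$. The set
$\{k_\tau:\tau\in F^p_\xi\}$ has at most $n$ elements. Append it to
$s^{p'}_\xi$ and call the result $q$. As $q\equiv_\xi p'$, the condition $q$
still answers $k_\tau$ to $\tau(n)$. Hence $p'\leq q$.

(2)\quad By the choice of $E$ we can extend $z^p$ by one column so that there
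the pair $e$ gets the value $k$ and all other pairs from $u^p$ get $0$. This
defines $q$, and we only have to check that $q$ answers $k$ to $c^p(e)$. Let
$\xi=\rho(e)$, so that $A(c^p(e))\subseteq\bP_\xi$. Let $p^-,q^-$ be $p,q$ with
$e$ removed from the promised pairs. Then
$p\equiv_\xi p^-\leq q^-\equiv_\xi q$, and \ref{persist}(1) and transitivity
pass the answer from $p$ to $q$.

(3)\quad The conditions $p$ with $2|F^p_\xi|\leq\lh(s^p_\xi)$ for all
$\xi\in w^p$ are dense. To see this, use (1) repeatedly to repair the largest
coordinate at which the inequality fails. Afterwards it can fail only at
smaller coordinates, so the process stops after finitely many rounds.

Among uncountably many such conditions we find uncountably many with the same
$m$, whose sets $u$ and whose sets $w$ form $\Delta$--systems, and which have
the same $z$ on the first root and the same $s_\xi$ for $\xi$ in the second
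root. The componentwise union of two of them belongs to $\bP$. It is above
both, since \ref{order}(b),(c) are vacuous.
\end{proof}

Let $G\subseteq\bP$ be generic over $\bV$. For $x\in X$ and $\xi<\lambda$ let
$z_x$ be the union of the sequences $z^p(x,\cdot)$, and $\varphi_\xi$ the union
of the sequences $s^p_\xi$, for $p\in G$. If $A(\sigma)\subseteq\bP$, call $k$
a {\em $G$--answer\/} to $\sigma$ when $(k,a)\in\sigma$ for some $a\in G$.

\begin{proposition}
\label{generic}
\begin{enumerate}
\item The $z_x$ are pairwise distinct members of $\baire$, and the
$\varphi_\xi$ are slaloms.
\item If $\tau\in\bV$ is an $\omega$--sequence of questions and all
$A(\tau(n))$ are $\xi$--robust, then for almost all $n$ the set
$\varphi_\xi(n)$ contains a $G$--answer to $\tau(n)$.
\item Let $e=\{x,y\}$ and $A(\ell(e))\subseteq\bP_{\rho(e)}$. Then almost
every term of the sequence $\langle E(z_x(j),z_y(j)):j<\omega\rangle$ is $0$
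or a $G$--answer to $\ell(e)$, and every $G$--answer to $\ell(e)$ occurs in
this sequence.
\end{enumerate}
\end{proposition}

\begin{proof}
Trivial extensions and \ref{dense}(1) give (1). They also show that some
$p\in G$ has $\tau\in F^p_\xi$, and that some $p\in G$ has $c^p(e)=\ell(e)$.
Now (2) and the first half of (3) follow from \ref{order}(c),(b). The second
half of (3) follows from \ref{dense}(2) by density.
\end{proof}

It remains to see that \ref{generic}(2) applies to all names.

\begin{theorem}
\label{reflect}
If $M$ is rich, then each countable predense subset of $\bP$ is
$\eta$--robust for all sufficiently large $\eta<\lambda$.
\end{theorem}

\begin{proof}
For $\eta<\lambda$, an {\em $\eta$--isomorphism\/} is a bijection
$\pi:Y\longrightarrow Y'$ between countable $\eta$--closed subsets of $X$ such
that for each $e\in[Y]^2$
\begin{itemize}
\item $\rho(e)<\eta$ if and only if $\rho(\pi e)<\eta$, and
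\item if $\rho(e)<\eta$, then $\rho(\pi e)=\rho(e)$ and
$\ell(\pi e)=\pi\ell(e)$.
\end{itemize}
The inverse of an $\eta$--isomorphism is an $\eta$--isomorphism. So the next
claim can be used to enlarge the range as well as the domain.

\begin{claim}
\label{cl1}
Let $\pi:Y\longrightarrow Y'$ be an $\eta$--isomorphism and let
$Z\subseteq X$ be countable. Then $\pi$ extends to an $\eta$--isomorphism
$\pi'$ such that $Z\subseteq\dom(\pi')$ and $\ell(\pi'e)=\emptyset$ for all
$e\in[\dom(\pi')]^2\setminus[Y]^2$ of rank $\geq\eta$.
\end{claim}

\begin{proof}[Proof of the claim]
We may assume that $Z$ is closed and contains $Y$. Take a countable closed
$W\supseteq Y'$. Extend $\pi$ to an injection $\pi_1$ on $Z$ which sends
$Z\setminus Y$ to new points outside $X$. Extend $M\rest W$ to a frame $N$ on
$W\cup\pi_1[Z]$ as follows. If $e\in[Z]^2\setminus[Y]^2$ and $\rho(e)<\eta$,
then $\pi_1e$, which is not contained in $W$, gets the rank $\rho(e)$ and the
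label $\pi_1\ell(e)$. All other pairs not contained in $W$ get the rank $\eta$
and the label $\emptyset$. By richness there is an embedding
$\pi_2:N\longrightarrow M$ which is the identity on $W$.

Let $\pi'=\pi_2\circ\pi_1$. The demands on ranks and labels hold by
construction. A pair of rank $<\eta$ in $\rng(\pi')$ has the form $\pi'e$ with
$\rho(e)<\eta$, and its label $\pi'\ell(e)$ is supported in $\rng(\pi')$. So
$\rng(\pi')$ is $\eta$--closed.
\end{proof}

\begin{claim}
\label{cl2}
Let $\pi$ be an $\eta$--isomorphism and $\xi\leq\eta$. Let a precondition $p$
and a countable set $A$ of preconditions be supported in $\dom(\pi)$. Then
\begin{enumerate}
\item $p\in\bP^*_\xi\Leftrightarrow\pi p\in\bP^*_\xi$, and
$p\in\bP_\xi\Leftrightarrow\pi p\in\bP_\xi$,
\item $A$ is $\xi$--robust if and only if $\pi A=\{\pi a:a\in A\}$ is.
\end{enumerate}
\end{claim}

\begin{proof}[Proof of the claim]
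We use induction on $\xi$, for all $\pi$ simultaneously. Since $\dom(\pi)$ is
$\eta$--closed, clause (1) below $\xi$ gives
$\ell_\xi(\pi e)=\pi\ell_\xi(e)$ for all $e\in[\dom(\pi)]^2$. Together with
clause (2) below $\xi$, this gives (1) for $\xi$.

Suppose that $A$ is $\xi$--robust. By (1), $\pi A\subseteq\bP_\xi$. Let
$q\in\bP^*_\xi$. By \ref{cl1} we may extend $\pi$ so that
$\supp(q)\subseteq\rng(\pi)$. Then $\pi^{-1}q\in\bP^*_\xi$, so some
$r\in\bP^*_\xi$ is above $\pi^{-1}q$ and above some $a\in A$. Extend $\pi$
again so that $\supp(r)\subseteq\dom(\pi)$. Then $\pi r\in\bP^*_\xi$ is above
$q$ and $\pi a$. Thus $\pi A$ is $\xi$--robust. For the converse use
$\pi^{-1}$.
\end{proof}

Now let $A$ be a countable predense subset of $\bP$. Take a countable closed
set $S\supseteq\supp(A)$. For all sufficiently large $\eta<\lambda$ we have
$A\subseteq\bP_\eta$ and $\rho(e)<\eta$ for all $e\in[S]^2$. Fix such an $\eta$
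and let $p\in\bP^*_\eta$. We must show that $p$ is compatible in $\bP^*_\eta$
with a member of $A$.

Apply \ref{cl1} to the identity on $S$ and to $Z=\supp(p)$. Call the resulting
$\eta$--isomorphism $\pi$ and put $p'=\pi p$. By \ref{cl2},
$p'\in\bP^*_\eta$. Suppose that $e\in\dom(c^{p'})$ has rank $\geq\eta$. Then so
has $\pi^{-1}e$, which therefore is not contained in $S$. Hence
$\ell(e)=\emptyset$ and $c^{p'}(e)=\emptyset=\ell_\lambda(e)$. On pairs of rank
$<\eta$ the functions $\ell_\eta$ and $\ell_\lambda$ agree anyway. Consequently
$p'\in\bP$.

So there are $a\in A$ and $r\in\bP$ with $a\leq r$ and $p'\leq r$. Let
$r'=r\rest\eta\in\bP^*_\eta$. Then $a\leq r'$ by \ref{persist}(1). Also
$p'\leq r'$, because $c^{p'}$ and $c^{r'}$ are both restrictions of
$\ell_\eta$, and $r,r'$ give the same answers to the questions of $p'$.
Finally extend $\pi$ so that $\supp(r')\subseteq\rng(\pi)$. By \ref{cl2},
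$\pi^{-1}r'\in\bP^*_\eta$, and this condition is above $p$ and above
$\pi^{-1}a=a$.
\end{proof}

\section{Davies' Problem and Cicho\'n's diagram}
In this section $\kappa$ is an uncountable cardinal satisfying \ref{main}(a),
and $\lambda\leq\kappa$ is regular and uncountable. Let $\Lambda$ be the set of
all pairs $(\xi,\sigma)$, where $\xi<\lambda$ and $\sigma$ is a question over
$\kappa$. This set does not depend on any frame, and
$|\Lambda|=\kappa^{\aleph_0}=\kappa$. So we may fix
$U:\kappa\times\kappa\longrightarrow\Lambda$ such that every
$F:\kappa\times\kappa\longrightarrow\Lambda$ has the form
$F(\alpha,\beta)=U(h_0(\alpha),h_1(\beta))$.

\begin{proposition}
\label{getframe}
There are a rich frame $M=(\kappa,\rho,\ell)$ and pairwise distinct points
$x_\alpha,y_\alpha$ (for $\alpha<\kappa$) such that
\[\big(\rho(\{x_\alpha,y_\beta\}),\ell(\{x_\alpha,y_\beta\})\big)
=U(\alpha,\beta)\qquad\mbox{for all }\alpha,\beta<\kappa.\]
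\end{proposition}

\begin{proof}
There are $\kappa$ pairs $(Y,N)$ such that $N$ is a frame on a countable subset
of $\kappa$ and $Y$ is closed in $N$. List them as
$\langle(Y_i,N_i):i<\kappa\rangle$, each one $\kappa$ times. We build an
increasing continuous chain of frames $M_i$ on sets $X_i\subseteq\kappa$ with
$|X_i|\leq|i|+\aleph_0$, starting with the empty frame. We pass from $M_i$ to
$M_{i+1}$ in three steps. New pairs for which nothing is specified get the rank
$0$ and the label $\emptyset$.
\begin{enumerate}
\item If $N_i\rest Y_i$ is a subframe of $M_i$, add a copy of $N_i$ over
$Y_i$, using unused points of $\kappa$.
\item Add the point $i$ and all points in the supports of the questions
appearing in $U(i,j)$ and $U(j,i)$ for $j\leq i$, unless they are already
present.
\item Add two unused points $x_i,y_i$. For $\max\{\alpha,\beta\}=i$ give the
new pair $\{x_\alpha,y_\beta\}$ the rank and the label prescribed by
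$U(\alpha,\beta)$.
\end{enumerate}
Let $M$ be the union. Since $\kappa^{\aleph_0}=\kappa$, we have
$\cf(\kappa)>\omega$. Thus each countable subset of $\kappa$ lies in some
$X_i$, and step (1) makes $M$ rich.
\end{proof}

Let $\bP$ be the forcing notion of this frame. It is a Knaster forcing of size
$\kappa$.

\begin{proposition}
\label{getDa}
$\forces_{\bP}$`` $\con=\kappa$ and $\Dabs$ ''.
\end{proposition}

\begin{proof}
Counting names gives $\con\leq\kappa$, and \ref{generic}(1) gives
$\con\geq\kappa$. So it suffices to represent functions on
$\kappa\times\kappa$. Let $\dot f$ be a name for a function from
$\kappa\times\kappa$ to $\mbR$. Let $\langle(n_k,d_k):0<k<\omega\rangle$
enumerate $\omega\times\bQ$, where $\bQ$ is the set of rationals.

Work in $\bV$. For $\alpha,\beta<\kappa$ and $n<\omega$ choose a maximal
antichain, and for each of its members $a$ choose $k>0$ such that $n_k=n$ and
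\[a\forces|\dot f(\alpha,\beta)-d_k|<2^{-n_k}.\]
Let $\sigma_{\alpha,\beta}$ be the set of all pairs $(k,a)$ obtained in this
way, as $n$ varies. By the ccc it is a question, and
$A(\sigma_{\alpha,\beta})\subseteq\bP_{\xi_{\alpha,\beta}}$ for some
$\xi_{\alpha,\beta}<\lambda$. By the choice of $U$ and $M$ there are
$h_0,h_1:\kappa\longrightarrow\kappa$ such that, for all $\alpha,\beta$, the
pair $\{x_{h_0(\alpha)},y_{h_1(\beta)}\}$ has the rank $\xi_{\alpha,\beta}$ and
the label $\sigma_{\alpha,\beta}$.

For $s,t\in{}^j\omega$ define a rational $v(s,t)$ as follows. Among the
non-zero terms $k$ of the sequence $\langle E(s(i),t(i)):i<j\rangle$ take the
earliest one for which $n_k$ is maximal, and let $v(s,t)=d_k$. If there is no
non-zero term, let $v(s,t)=0$.

Now work in $\bV[G]$. Write $f=\dot f^G$, $z^0_\alpha=z_{x_{h_0(\alpha)}}$ and
$z^1_\beta=z_{y_{h_1(\beta)}}$. Fix $\alpha,\beta$ and put
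$v_j=v(z^0_\alpha\rest j,z^1_\beta\rest j)$. Consider the non-zero terms $k$ of
$\langle E(z^0_\alpha(i),z^1_\beta(i)):i<\omega\rangle$. By \ref{generic}(3),
the corresponding numbers $n_k$ are unbounded, and from some place on all these
terms satisfy $|f(\alpha,\beta)-d_k|<2^{-n_k}$. The value $v_j$ changes only
when $n_k$ reaches a new maximum. So, with finitely many exceptions, the
successive values of $v_j$ are within $2^{-n}$ of $f(\alpha,\beta)$ for a
strictly increasing sequence of exponents $n$. As $v_0=0$, we obtain
\[\sum_{j<\omega}|v_{j+1}-v_j|<\infty\qquad\mbox{and}\qquad
\sum_{j<\omega}(v_{j+1}-v_j)=f(\alpha,\beta).\]
For $j<\omega$ and $s,t\in{}^{j+1}\omega$ define
\[g^0_{s,t}(\alpha)=\begin{cases}
v(s,t)-v(s\rest j,t\rest j)&\mbox{if }s\subseteq z^0_\alpha,\\
0&\mbox{otherwise,}\end{cases}\qquad
g^1_{s,t}(\beta)=\begin{cases}
1&\mbox{if }t\subseteq z^1_\beta,\\
0&\mbox{otherwise.}\end{cases}\]
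There are countably many indices $(s,t)$. Among the products
$g^0_{s,t}(\alpha)g^1_{s,t}(\beta)$ with $s,t$ of length $j+1$, one equals
$v_{j+1}-v_j$ and the others vanish. Hence
$\sum_{s,t}g^0_{s,t}(\alpha)g^1_{s,t}(\beta)$ converges absolutely to
$f(\alpha,\beta)$.
\end{proof}

The next theorem completes the proof of (a)$\,\Rightarrow\,$(c) in \ref{main}.

\begin{theorem}
\label{getcof}
$\forces_{\bP}\add(\cN)=\cof(\cN)=\lambda$. If $\lambda=\aleph_1$, then also
$\forces_{\bP}{\mathfrak a}=\aleph_1$.
\end{theorem}

\begin{proof}
For a name $\dot k$ for an integer, choose a maximal antichain $A$ of
conditions deciding it, and let
$\sigma(\dot k)=\{(k,a):a\in A\ \&\ a\forces\dot k=k\}$. The only $G$--answer
to this question is $\dot k^G$. By \ref{reflect}, $A$ is $\xi$--robust for all
sufficiently large $\xi<\lambda$.

Let $\dot g$ be a name for a member of $\baire$ and let
$\tau(n)=\sigma(\dot g(n))$. Since $\cf(\lambda)>\omega$, \ref{generic}(2)
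applies to $\tau$ for all sufficiently large $\xi$. So in $\bV[G]$ every member
of $\baire$ is captured by $\varphi_\xi$ for all sufficiently large
$\xi<\lambda$. As $\lambda$ remains regular, any fewer than $\lambda$ functions
are captured by one $\varphi_\xi$. By \ref{notation}(2),
\[\lambda\leq\add(\cN)\leq\cof(\cN)\leq\lambda.\]

Assume now that $\lambda=\aleph_1$. We adapt Hru\v s\'ak's construction of a
maximal almost disjoint family from $\diamondsuit_{\mathfrak d}$ \cite{Hr01}.
In $\bV$ fix bijections $\iota_\eta:\omega\longrightarrow\eta$ for
$\omega\leq\eta<\omega_1$. In $\bV[G]$ we define almost disjoint infinite sets
$B_\eta\subseteq\omega$ for $\eta<\omega_1$. The sets $B_n$, $n<\omega$, form a
partition of $\omega$. For a one-to-one sequence $\nu$ of length $n+1$ of
indices already treated, let
\[C_\nu=B_{\nu(n)}\setminus\bigcup_{i<n}B_{\nu(i)}.\]
At a stage $\eta\geq\omega$, the sets $C_{\eta,n}=C_{\iota_\eta\rest(n+1)}$
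form a partition of $\omega$ into infinite sets. Put
\[B_\eta=\bigcup_{n<\omega}\big(\{\min C_{\eta,n}\}\cup
(C_{\eta,n}\cap\varphi_\eta(n))\big).\]
This set is infinite. It is almost disjoint from each earlier $B_\zeta$,
because $B_\zeta$ is covered by finitely many sets $C_{\eta,n}$.

Suppose that an infinite $D\subseteq\omega$ is almost disjoint from all
$B_\eta$. For $\nu\in{}^{\omega>}\omega_1$ let $g(\nu)=\min(D\cap C_\nu)$ when
this is defined, and $g(\nu)=0$ otherwise. Let $\dot g$ be a name for $g$,
forced to be a function from ${}^{\omega>}\omega_1$ to $\omega$. A closure
argument in $\bV$ gives an infinite $\eta<\omega_1$ such that
$A(\sigma(\dot g(\nu)))$ is $\eta$--robust for all $\nu\in{}^{\omega>}\eta$. By
\ref{generic}(2), $g(\iota_\eta\rest(n+1))\in\varphi_\eta(n)$ for almost all
$n$. Each set $D\cap C_{\eta,n}$ is finite, so infinitely many of them are
non-empty. For almost all of these, the minimum belongs to $B_\eta$. Thus
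$D\cap B_\eta$ is infinite, a contradiction.
\end{proof}

To get (a)$\,\Rightarrow\,$(d) we leave out the slaloms.

\begin{theorem}
\label{getLuzin}
Some Knaster forcing $\bP^0$ of size $\kappa$ forces $\Dabs$, $\con=\kappa$
and the existence of a Luzin set of size $\kappa$ which is a spread family.
\end{theorem}

\begin{proof}
Let $\lambda=\aleph_1$ and let $M$ be as in \ref{getframe}. Repeat Definition
\ref{forcing}, demanding $w^p=\emptyset$ in clause (2), and call the result
$\bP^0$. The proofs of \ref{persist}(1), \ref{dense}(2),(3), \ref{generic}(3)
and \ref{getDa}, and of the statement about the $z_x$ in \ref{generic}(1),
apply to $\bP^0$ once all references to coordinates are omitted.

For $x<\kappa$ let $f_x(j)=\lfloor z_x(j)/2\rfloor$. Trivial extensions show
that the functions $f_x$ are pairwise distinct. Let $\cF=\{f_x:x<\kappa\}$.

\begin{claim}
\label{cl3}
If $0<n<\omega$ and $\dot D$ is a name for a dense open subset of
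$(\baire)^n$, then there is a countable $S\subseteq\kappa$ such that
$\forces(\dot f_{\gamma_0},\ldots,\dot f_{\gamma_{n-1}})\in\dot D$ for all
distinct $\gamma_0,\ldots,\gamma_{n-1}\in\kappa\setminus S$.
\end{claim}

\begin{proof}[Proof of the claim]
For each $n$--tuple $\bar t$ of finite sequences choose a maximal antichain
$A_{\bar t}$ such that each $a\in A_{\bar t}$ forces
$[\bar t_a]\subseteq\dot D$ for some tuple $\bar t_a$ extending $\bar t$. (Here
$[\bar t_a]$ is the basic open set given by $\bar t_a$.) Let $S$ be a countable
closed set containing the supports of all these antichains.

Let $\gamma_i\notin S$ be distinct and let $p$ be any condition with all
$\gamma_i\in u^p$. Let $\bar t$ consist of the values which $p$ gives to the
sequences $\dot f_{\gamma_i}\rest m^p$. Take $a\in A_{\bar t}$ and $r$ above
$p$ and $a$, with $m^r$ exceeding the lengths of the sequences in $\bar t_a$.
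To obtain $q$ from $r$, replace all values $z^r(x,j)$ with
$x\in u^r\setminus S$ and $m^p\leq j<m^r$ by even numbers. Choose these so that
$q$ forces $(\dot f_{\gamma_0},\ldots,\dot f_{\gamma_{n-1}})\in[\bar t_a]$.

By induction on $b$, if $\supp(b)\subseteq S$ then
$b\leq q\Leftrightarrow b\leq r$. In particular $a\leq q$. Also $p\leq q$.
Indeed, a promised pair not contained in $S$ is silent on $[m^p,m^q)$. A
promised pair contained in $S$ emits the same values as in $r$, and its
question is supported in $S$. So $q$ is an extension of $p$ forcing the tuple
into $\dot D$.
\end{proof}

The case $n=1$ shows that $\cF$ is a Luzin set. To see that it is spread, let
$k^*$, $n^*>0$ and $f_{\alpha,n}\in\cF$ be as in \ref{notation}(3). Suppose
that
\[b(k)=\sup_{\alpha<\omega_1}\min_{n<n^*}f_{\alpha,n}(k)\]
is finite for all $k>k^*$. Then all the tuples
$\langle f_{\alpha,n}:n<n^*\rangle$ lie in the closed nowhere dense set
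$\{\bar f:(\forall k>k^*)(\min_n f_n(k)\leq b(k))\}$. This contradicts
\ref{cl3}, since only countably many of the tuples contain some $f_x$ with
$x\in S$. So $b(k)$ is infinite for some $k>k^*$. Choose $\alpha_i$ with
$\min_n f_{\alpha_{i+1},n}(k)>\max_n f_{\alpha_i,n}(k)$ for all $i<\omega$, and
pass to an increasing subsequence of $\langle\alpha_i:i<\omega\rangle$.
\end{proof}

\section{When $\Da$ can be forced}
First we finish the proof of \ref{main}.

\begin{proposition}
If a ccc forcing $\bP$ of size at most $\kappa$ forces $\Da+\con=\kappa$, then
$\kappa^{\aleph_0}=\kappa$ and there is a universal function on $\kappa$.
\end{proposition}

\begin{proof}
The equality $\kappa^{\aleph_0}=\kappa$ holds in the extension. Cardinals are
preserved, so it holds in $\bV$. Hence there is a list
$\langle\dot s_i:i<\kappa\rangle$ of names for members of $\sqR$ such that each
name for a member of $\sqR$ is forced to equal one fixed name on the list. Let
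$\langle\dot r_\gamma:\gamma<\kappa\rangle$ be names for reals which are forced
to be pairwise distinct. Put $U(i,j)=\gamma$ if
\[\forces_{\bP}\ \sum_{n<\omega}\dot s_i(n)\dot s_j(n)=\dot r_\gamma,\]
and $U(i,j)=0$ if there is no such $\gamma$.

Let $F:\kappa\times\kappa\longrightarrow\kappa$ be in $\bV$. By $\Da$ and the
maximal principle there are names $\dot g^0_n,\dot g^1_n$ such that for all
$\alpha,\beta<\kappa$
\[\forces_{\bP}\ \sum_{n<\omega}\dot g^0_n(\dot r_\alpha)
\dot g^1_n(\dot r_\beta)=\dot r_{F(\alpha,\beta)}.\]
For $l<2$ choose $h_l(\alpha)$ so that $\dot s_{h_l(\alpha)}$ is forced to
equal $\langle\dot g^l_n(\dot r_\alpha):n<\omega\rangle$. Then
$F(\alpha,\beta)=U(h_0(\alpha),h_1(\beta))$.
\end{proof}

A graph is {\em universal\/} if it contains an induced copy of every graph of
the same size. The first part of the next proposition is well known (see
\cite{LMSW14}).

\begin{proposition}
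\label{suff}
Clause \ref{main}(a) holds in each of the following cases:
\begin{enumerate}
\item $\kappa=\kappa^{<\kappa}>\aleph_0$,
\item $\kappa=\aleph_2\geq\con$ and there is a universal graph of size
$\aleph_2$.
\end{enumerate}
\end{proposition}

\begin{proof}
In both cases $\kappa^{\aleph_0}=\kappa$. It suffices to define $U$ on a
product of two sets of size $\kappa$.

(1)\quad For $s\in{}^{\alpha+1}\kappa$ and $t\in{}^{\beta+1}\kappa$, where
$\alpha,\beta<\kappa$, let $U(s,t)=s(\beta)$ if $\beta\leq\alpha$, and
$U(s,t)=t(\alpha)$ otherwise. Given $F$, use
$h_0(\alpha)=F(\alpha,\cdot)\rest(\alpha+1)$ and
$h_1(\beta)=F(\cdot,\beta)\rest(\beta+1)$.

(2)\quad Let $H$ be the universal graph. Fix injections
$i_\gamma:\gamma\longrightarrow\cP(\omega)$ for $\gamma<\omega_2$. For
$(\gamma,\bar v)\in\omega_2\times{}^\omega H$ and
$(\delta,v)\in\omega_2\times H$ let
\[U\big((\gamma,\bar v),(\delta,v)\big)=
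i^{-1}_{\max\{\gamma,\delta\}}\big(\{n:v_n\mbox{ is adjacent to }v\}\big)\]
if this is defined, and let the value be $0$ otherwise. Given $F$, put
\[\gamma(\varepsilon)=\sup\{F(\alpha,\beta)+1:\alpha,\beta\leq\varepsilon\}
<\omega_2.\]
Form the bipartite graph with sides $\omega_2\times\omega$ and $\omega_2$ in
which $(\alpha,n)$ is adjacent to $\beta$ exactly when
$n\in i_{\max\{\gamma(\alpha),\gamma(\beta)\}}(F(\alpha,\beta))$. Let $\pi$
embed it into $H$ as an induced subgraph. Then
$h_0(\alpha)=(\gamma(\alpha),\langle\pi(\alpha,n):n<\omega\rangle)$ and
$h_1(\beta)=(\gamma(\beta),\pi(\beta))$ are as required.
\end{proof}

\begin{conclusion}
Assume GCH and let $\lambda\leq\kappa$ be uncountable cardinals. Then
\[\Da\ +\ \add(\cN)=\cof(\cN)=\lambda\ +\ \con=\kappa\]
holds in some ccc extension if and only if $\lambda$ and $\kappa$ are regular.
\end{conclusion}

\begin{proof}
If both are regular, apply \ref{suff}(1) and \ref{main}. Conversely,
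$\add(\cN)$ is always regular, and $\Da$ implies that $\con$ is regular. For
the latter, write $\sqR$ as a union of $\cf(\con)$ sets of size $<\con$ and use
\ref{known}(3).
\end{proof}

\begin{conclusion}
It is consistent that $\Dabs$ holds, $\cof(\cN)=\aleph_1$ and
$\con=\aleph_2<2^{\aleph_1}$. In particular, a Borel universal function on the
reals is consistent with $2^{<\con}>\con$.
\end{conclusion}

\begin{proof}
Shelah \cite{Sh90} proved the consistency of the existence of a universal graph
of size $\mu$ together with $\theta=\theta^{<\theta}<\mu=\cf(\mu)<2^\theta$,
for arbitrary such $\theta$ and $\mu$. Take $\theta=\aleph_1$ and
$\mu=\aleph_2$. This gives a model of CH and $2^{\aleph_1}>\aleph_2$ with a
universal graph of size $\aleph_2$. Over this model apply \ref{suff}(2) and
\ref{main}(c) with $\kappa=\aleph_2$, $\lambda=\aleph_1$. Cardinals are
preserved, so $2^{\aleph_1}>\aleph_2$ in the extension.

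The map $(\bar a,\bar b)\mapsto\sum_n a_nb_n$, taken to be $0$ where the series
diverges, is Borel. By $\Da$, it becomes a universal function once $\sqR$ is
identified with $\mbR$ by a Borel isomorphism.
\end{proof}

\section{Concluding remarks}
A {\em $Q$--set\/} is an uncountable set of reals all of whose subsets are
relative $F_\sigma$ sets. Judah and Shelah \cite{JuSh91} built a model with a
$Q$--set and a non-measurable set of size $\aleph_1$. Our forcing gives
$Q$--sets of any prescribed size together with $\cof(\cN)=\aleph_1$.

\begin{proposition}
If $\kappa=\kappa^{<\kappa}>\aleph_1$, then in some ccc extension
$\cof(\cN)={\mathfrak a}=\aleph_1$, $\con=\kappa$, and there are $Q$--sets of
all uncountable sizes below $\con$.
\end{proposition}

\begin{proof}
Use \ref{main}(c) with $\lambda=\aleph_1$, and let $\aleph_0<\mu<\kappa$.
Counting names gives $2^\mu=\con$ in the extension. Let
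$\cP(\mu)=\{B_\beta:\beta<\con\}$ and apply $\Da$ to the characteristic
function of $\{(\alpha,\beta):\alpha\in B_\beta\}$. The points
$\bar a_\alpha=\langle g^0_n(\alpha):n<\omega\rangle$, $\alpha<\mu$, are
distinct, and
\[\alpha\in B_\beta\quad\Leftrightarrow\quad(\exists m)(\forall n\geq m)
\Big(\sum_{i<n}\bar a_\alpha(i)g^1_i(\beta)\geq\tfrac12\Big).\]
So every subset of $\{\bar a_\alpha:\alpha<\mu\}\subseteq\sqR$ is a relative
$F_\sigma$ set. This separable metrizable space has size $<\con$, so it is
zero-dimensional and embeds into $\mbR$.
\end{proof}

When $\cof(\cN)=\aleph_1$, the cardinals ${\mathfrak p}$, ${\mathfrak h}$,
${\mathfrak s}$, ${\mathfrak g}$ and ${\mathfrak e}$ also equal $\aleph_1$,
since they are at most ${\mathfrak d}$ (see \cite{Bl10}). We have not been able
to make the reaping number small as well. The proof of \ref{cl2} needs the
family of sequences allowed at a coordinate to be invariant under renaming of
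points, and we do not see how to arrange this for Mathias forcing with an
ultrafilter. The following questions are left open.

\begin{problem}
\label{problems}
\begin{enumerate}
\item Is $\Da$ consistent with ${\mathfrak r}<\con$? With
${\mathfrak u}={\mathfrak i}=\aleph_1<\con$?
\item Is $\Da$ consistent with ${\mathfrak d}<\cov(\cN)$?
\item Does $\Da$ imply $\Dabs$?
\end{enumerate}
\end{problem}

\begin{thebibliography}{LMSW14}

\bibitem[BaJu95]{BaJu95} Tomek Bartoszy\'nski and Haim Judah.
\newblock {\em Set Theory: On the Structure of the Real Line}.
\newblock A K Peters, Wellesley, Massachusetts, 1995.

\bibitem[Bl10]{Bl10} Andreas Blass.
\newblock Combinatorial cardinal characteristics of the continuum.
\newblock In {\em Handbook of Set Theory}, pages 395--489. Springer, 2010.

\bibitem[BuKa04]{BuKa04} Maxim R. Burke and Masaru Kada.
\newblock Hechler's theorem for the null ideal.
\newblock {\em Archive for Mathematical Logic}, {\bf 43}:703--722, 2004.

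\bibitem[Da74]{Da74} Roy O. Davies.
\newblock Representation of functions of two variables as sums of rectangular
functions I.
\newblock {\em Fundamenta Mathematicae}, {\bf 85}:177--183, 1974.

\bibitem[Hr01]{Hr01} Michael Hru\v s\'ak.
\newblock Another $\diamondsuit$-like principle.
\newblock {\em Fundamenta Mathematicae}, {\bf 167}:277--289, 2001.

\bibitem[JuSh91]{JuSh91} Haim Judah and Saharon Shelah.
\newblock $Q$-sets, Sierpi\'nski sets, and rapid filters.
\newblock {\em Proceedings of the American Mathematical Society},
{\bf 111}:821--832, 1991.

\bibitem[LMSW14]{LMSW14} Paul B. Larson, Arnold W. Miller, Juris Stepr\=ans and
William A. R. Weiss.
\newblock Universal functions.
\newblock {\em Fundamenta Mathematicae}, {\bf 227}, 2014. arXiv:1204.5197.

\bibitem[PoSh22]{PoSh22} M\'ark Po\'or and Saharon Shelah.
\newblock Universal graphs between a strong limit singular and its power.
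\newblock arXiv:2201.00741, 2022.

\bibitem[RoSh01]{RoSh01} Andrzej Ros{\l}anowski and Saharon Shelah.
\newblock The yellow cake.
\newblock {\em Proceedings of the American Mathematical Society},
{\bf 129}:279--291, 2001.

\bibitem[Sh90]{Sh90} Saharon Shelah.
\newblock Universal graphs without instances of CH: revisited.
\newblock {\em Israel Journal of Mathematics}, {\bf 70}:69--81, 1990.

\bibitem[Sh97]{Sh97} Saharon Shelah.
\newblock On Ciesielski's problems.
\newblock {\em Journal of Applied Analysis}, {\bf 3}:191--209, 1997.

\end{thebibliography}

\end{document}
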